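\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Sd}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tP}{\tilde P}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\corr}{\mathbb{C}\mathrm{orr}}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{Posterior Dependence under Partial Exchangeability:\\ Laws that Hold for Every Prior}
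\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bayesian model for grouped data, the posterior dependence between the group distributions describes how much the groups still borrow from each other. We study this dependence for an arbitrary prior, with data drawn from the model. Our main theorem states that if the posterior set-wise correlation converges, then the root-$n$ rescaled posterior is asymptotically the Gaussian copula coupling of its marginals. In particular, vanishing correlation implies asymptotic independence. This holds along a set of sample sizes of density one, and the exceptional set cannot be removed. The same method gives a converse Bernstein--von Mises theorem: the rescaled posterior of a kernel mean embedding converges in probability exactly when its covariance does, and the limit is always Gaussian. We also show that, under every prior, dependence can survive on only a bounded number of dyadic scales of the ratio of the sample sizes. Finally, we prove that hierarchical normalized random measures decouple, and that the kernel correlation of the hierarchical Pitman--Yor process decays at the exact rate $n^{\sigma\sigma_0-1}$, which is slower than the parametric one.

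\medskip
\noindent\emph{Keywords}. Bayesian Nonparametrics, Bernstein--von Mises Theorem, Copula, Kernel Correlation, Partial Exchangeability, Pitman--Yor Process.
\end{abstract}

\section{Introduction}

Grouped data are often analysed by giving each group its own distribution and linking these distributions through the prior. With two groups the model is
\begin{equation}\label{model}
X_{i,j}\mid \tP_1,\tP_2\ \stackrel{\text{ind.}}{\sim}\ \tP_i,\qquad (\tP_1,\tP_2)\sim Q,
\end{equation}
for $i=1,2$ and $j\ge1$. Every partially exchangeable pair of sequences has this form (de Finetti, 1938). The dependence in $Q$ allows each sample to inform on the other group, and one would like to know how much of it is left as the data accumulate.

Catalano, Lavenant and Mascari (2025) made this question precise through the \emph{kernel correlation}, which includes the set-wise correlation $\corr(\tP_1(A),\tP_2(A))$ as a special case. For the hierarchical Dirichlet process of Teh et al.\ (2006) and non-degenerate data, they proved that it is $\mathcal O((n_1n_2)^{-1/2})$ a posteriori, as in a Gaussian model. They proposed other hierarchical models and general dependent priors as the next step.

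Two obstacles stand in the way of a general theory. First, their proof uses an explicit posterior, which is seldom available. Second, a correlation involves only two moments and can vanish for strongly dependent variables. The Wasserstein index of Catalano et al.\ (2024) sees the whole law, but it is tractable for completely random vectors, a class that rarely contains the posterior. Moreover, dependence need not disappear, as the next example shows.

\begin{example}\label{ex:three}
Let $W,V_1,V_2$ be independent and uniform on $(0,1)$, and let $\tP_i$ give masses $1-W$, $WV_i$, $W(1-V_i)$ to the points $0,1,2$. After $n$ observations in each group, the posterior correlation between $\tP_1(\{1\})$ and $\tP_2(\{1\})$ converges to
\[
r=\prod_{i=1}^2\Big(1+\frac{2(1-V_i)}{V_i(1-W)}\Big)^{-1/2}\in(0,1).
\]
\end{example}

Here the posterior is asymptotically Gaussian, so $r$ describes the dependence completely. We prove that the last conclusion has nothing to do with the form of the prior. For \emph{every} $Q$, if the posterior correlation between $\tP_1(A)$ and $\tP_2(A)$ converges to $r$, then on the root-$n$ scale their posterior is asymptotically obtained by joining its marginals with the Gaussian copula of parameter $r$. We make no assumption of domination, smoothness, support or dimension, and the marginals need not converge. Our limits hold in probability under the joint law \eqref{model}. This is the setting of Doob (1949), and it is weaker than the statement for all non-degenerate data that is available for the hierarchical Dirichlet process.

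Gaussian approximations of nonparametric posteriors are usually derived from sufficient conditions on the prior and the model (Castillo and Rousseau, 2015; Rosa, 2026). Under the joint law, Berti et al.\ (2009) compare predictive and empirical distributions under absolute continuity with respect to a reference prior, and Fortini and Petrone (2025) obtain Gaussian posteriors from conditions on the predictive updates. Ghosal, Ghosh and Samanta (1995) characterize the convergence of posteriors in parametric models through the limiting likelihood ratio. We know of no earlier result that recovers the shape of the posterior from its second moments for an arbitrary nonparametric prior. Castillo and Rousseau shift the parameter and need the prior to be stable under the shift. We perturb the data instead, which requires nothing of the prior.

\subsection*{Overview and Organization of the Main Results}

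Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:copula} contains the copula theorem, its two ingredients, and a consequence for binary data: with non-degenerate variances, the only possible limits of the correlation are $-1$, $0$ and $1$.

In Section~\ref{sec:kernel}, we pass to general kernels. The cross-covariance operator vanishes exactly when the posterior factorizes, and Gaussian laws are the only possible posterior limits. In Section~\ref{sec:budget}, we drop all convergence hypotheses and bound the number of scales of $n_2/n_1$ at which dependence can persist.

In Section~\ref{sec:hier}, we treat the hierarchical processes of Camerlenghi et al.\ (2019) and find the exact rate in the Pitman--Yor case. All proofs are in the Supplementary Material, which follows the references.

\section{Preliminaries on the Rescaled Posterior}\label{sec:prelim}

The observations take values in a Polish space $\XX$. We write $Pf=\int f\,\dd P$ and $\tP=(\tP_1,\tP_2)$. Let $\hat P_{i,a}$ be the empirical measure of the first $a$ observations in group $i$, and let $\F_{a,b}$ be generated by the first $a$ observations in group 1 and the first $b$ in group 2.

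Fix bounded measurable maps $\Phi_1,\Phi_2$ from $\XX$ to a separable Hilbert space $\HH$, and set
\[
G_{a,b}=\Big(\sqrt a\,(\tP_1-\hat P_{1,a})\Phi_1,\ \sqrt b\,(\tP_2-\hat P_{2,b})\Phi_2\Big).
\]
The \emph{rescaled posterior} $\Pi_{a,b}$ is the conditional law of $G_{a,b}$ given $\F_{a,b}$. Its marginals are $\Pi^1_{a,b}$ and $\Pi^2_{a,b}$, and its covariance operator $\Sigma_{a,b}$ has blocks $\Sigma_{a,b}^{ij}$.

In the \emph{scalar case}, $\HH=\RR$. The choice $\Phi_1=\Phi_2=\one_A$ gives the set-wise correlation. In the \emph{kernel case}, $\Phi_1(x)=\Phi_2(x)=k(x,\cdot)$ for a bounded, measurable, positive-definite kernel $k$ whose reproducing kernel Hilbert space $\HH$ is separable, as it is for continuous $k$. Then $\tP_i\Phi_i$ is the kernel mean embedding, and the posterior kernel correlation is
\[
\corr_k(\tP_1,\tP_2\mid\F_{a,b})=\frac{\tr\Sigma^{12}_{a,b}}{(\tr\Sigma^{11}_{a,b}\,\tr\Sigma^{22}_{a,b})^{1/2}}.
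\]

Except in Section~\ref{sec:budget}, the sample sizes are $n_i=\lceil\lambda_in\rceil$ for fixed $\lambda_1,\lambda_2>0$, and we write $\F_n,G_n,\Pi_n,\Sigma_n$. We denote the quadratic Wasserstein distance by $W_2$, the trace norm of an operator by $\|\cdot\|_{\rm tr}$, and the Gaussian law with the mean and covariance of $\pi$ by $\N_\pi$. A set $\Sd\subset\mathbb N$ has \emph{density one} if $|\Sd\cap[1,N]|/N\to1$.

\section{From Correlation to Copula}\label{sec:copula}

In this section, we state the main theorem, which concerns the scalar case. Let $\rho_n$ be the posterior correlation between $\tP_1\Phi_1$ and $\tP_2\Phi_2$, with $\rho_n=0$ if a variance is zero. We call the posterior \emph{non-degenerate} if $1/\Sigma_n^{11}$ and $1/\Sigma_n^{22}$ are bounded in probability.

For $r\in[-1,1]$ and laws $\nu_1,\nu_2$ on $\RR$, let $\mathcal C_r(\nu_1,\nu_2)$ be the law of $(T_1(Z_1),T_2(Z_2))$. Here $Z_1,Z_2$ are jointly Gaussian and standard with correlation $r$, and $T_i$ is the non-decreasing map that sends $\N(0,1)$ to $\nu_i$. This is the product law if $r=0$ and a monotone coupling if $r=\pm1$.

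\begin{theorem}\label{thm:copula}
Let $Q$ be any prior, and suppose that $\rho_n$ converges in probability to a random variable $r$. There is a set $\Sd$ of density one such that, in probability along $\Sd$,
\[
W_2\big(\Pi_n,\ \mathcal C_r(\Pi_n^1,\Pi_n^2)\big)\longrightarrow0.
\]
If the posterior is non-degenerate, then also $\one\{0<|r|<1\}\,W_2(\Pi_n,\N_{\Pi_n})\to0$ in probability along $\Sd$.
\end{theorem}

Thus a non-degenerate posterior with a convergent correlation is asymptotically a product, or concentrated on a line, or bivariate Gaussian. The set $\Sd$ cannot be replaced by $\mathbb N$: Example~\ref{ex:shamir} gives a prior for which $\rho_n\to0$ but $\Pi_n$ stays away from product laws along a sparse sequence.

The first ingredient is that an exponential tilt of the rescaled posterior is essentially the posterior for another data set, whose law is contiguous to that of the actual one. A relation satisfied by the posterior covariance is therefore inherited by all tilts. For finite-dimensional $\HH$, write $\psi_\pi(h)=\log\int e^{\langle h,z\rangle}\pi(\dd z)$, so that $\nabla^2\psi_\pi(h)$ is the covariance matrix of $\pi$ tilted by $h$.

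\begin{proposition}\label{prop:tilt}
Let $Q$ be any prior and let $\HH$ be finite-dimensional. There is a set $\Sd$ of density one with the following property. Let $\zeta$ be a measurable function of $\tP$ with values in a closed subset of a Euclidean space, and let $F$ be continuous. If $F(\Sigma_n,\zeta)\to0$ in probability along an infinite subset of $\Sd$, then along the same subset
\[
F\big(\nabla^2\psi_{\Pi_n}(h),\zeta\big)\to0\quad\text{in probability, for every }h\in\HH\times\HH .
\]
\end{proposition}

The second ingredient is a rigidity property of exponential families.

\begin{lemma}\label{lem:rigid}
Let $\pi$ be a law on $\RR^2$ with $\int e^{c|z|^2}\pi(\dd z)<\infty$ for some $c>0$, neither of whose marginals is a point mass. Suppose that all exponential tilts of $\pi$ have the same correlation $r$. If $r=0$, then $\pi$ is a product law. If $0<|r|<1$, then $\pi$ is Gaussian.
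\end{lemma}

The case $r=0$ is classical (see Bildikar and Patil, 1968). For $r\ne0$ we use entire functions, in the manner of Cram\'er (1936). Some tail condition is needed, since there are non-Gaussian exponential families with constant correlation (Iwasaki and Tsubaki, 2005).

For two binary sequences the Gaussian case cannot occur, so the three points in Example~\ref{ex:three} cannot be reduced to two.

\begin{corollary}\label{cor:binary}
Let $\XX=\{0,1\}$ and $\Phi_1(x)=\Phi_2(x)=x$. For any prior, if the posterior is non-degenerate and $\rho_n\to r$ in probability, then $r\in\{-1,0,1\}$ a.s.
\end{corollary}

\section{Kernel Covariance and the Bernstein--von Mises Property}\label{sec:kernel}

We now allow any separable $\HH$, which covers the kernel case. Let $\bar\Pi_n$ be $\Pi_n$ centred at its mean.

\begin{theorem}\label{thm:kernel}
Let $Q$ be any prior.
\begin{itemize}
\item[(i)] There is a set $\Sd$ of density one such that, in probability along $\Sd$,
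\[
\|\Sigma_n^{12}\|_{\rm tr}\to0\quad\text{if and only if}\quad W_2(\Pi_n,\Pi_n^1\otimes\Pi_n^2)\to0.
\]
\item[(ii)] The sequence $\bar\Pi_n$ converges in probability for $W_2$ if and only if $\Sigma_n$ converges in probability, in trace norm, to some random operator $\Sigma$. In that case the limit of $\bar\Pi_n$ is $\N(0,\Sigma)$.
\end{itemize}
\end{theorem}

Part (ii) holds along the whole sequence. It reduces a Bernstein--von Mises theorem under the joint law to a computation of second moments, and it rules out any other limit shape. Taking $\Phi_2=0$ and a constant $\tP_2$ gives the same statement for a single exchangeable sequence.

The quantity in (i) dominates the rescaled kernel covariance $|\tr\Sigma_n^{12}|$. The two coincide when $\Sigma_n^{12}$ is positive semi-definite.

\section{Unbalanced Groups}\label{sec:budget}

The results of this section require no convergence hypothesis and hold for all sample sizes. Let
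\[
V_i=\tP_i\|\Phi_i-\tP_i\Phi_i\|^2,\qquad v_i=\E[V_i],\qquad R(a,b)=\E\big\|\tP_1\Phi_1-\E[\tP_1\Phi_1\mid\F_{a,b}]\big\|^2,
\]
so that $R(a,b)$ is the Bayes risk in the first group.

\begin{theorem}\label{thm:budget}
Let $Q$ be any prior and let $a\ge1$.
\begin{itemize}
\item[(i)] For every $b\ge 1$, $(\E\|\Sigma^{12}_{a,b}\|_{\rm tr})^2\le2v_2\,a\,[R(a,b)-R(a,2b)]$. Hence, whenever $b_{j+1}\ge2b_j$ for all $j$,
\[
\sum_j\big(\E\|\Sigma^{12}_{a,b_j}\|_{\rm tr}\big)^2\le2v_1v_2 .
\]
\item[(ii)] In the scalar case with $|\Phi_i|\le1$, the set of $b$ such that $\E\,W_2(\Pi_{a,b},\Pi^1_{a,b}\otimes\Pi^2_{a,b})>\varepsilon$ is covered by at most $N(\varepsilon)$ intervals of the form $[b,2b)$. The finite number $N(\varepsilon)$ depends only on $\varepsilon$.
\end{itemize}
\end{theorem}

Part (i) ties dependence to borrowing. If the rescaled cross-covariance is not small, then doubling the second sample lowers the risk in the first group by an amount of order $1/a$, and this can happen only a bounded number of times. Outside the exceptional scales, either the kernel correlation is small, or one group has a posterior variance much smaller than the inverse of its sample size. The second alternative occurs for a fully exchangeable Dirichlet process when $b\gg a$, and for that prior the exceptional scales are those with $b$ comparable to $a$.

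The telescoping argument is the one behind the pinning lemma and its Gaussian versions (Montanari, 2008; Eldan, 2020; El Alaoui and Montanari, 2022). Here it is applied across groups and on the root-$n$ scale.

\section{Hierarchical Processes}\label{sec:hier}

We return to proportional sample sizes and take the kernel case, writing $\Phi=\Phi_1=\Phi_2$. The kernel is \emph{injective} if $\Phi$ is injective.

\begin{theorem}\label{thm:hier}
Let $\tP_i=\sum_{l\ge1}S_{i,l}\delta_{x_l}/\sum_{l\ge1}S_{i,l}$, with distinct random locations $x_l$ and positive summable weights. Suppose that each $S_{i,l}$ has a Lebesgue density conditionally on the locations and all the other weights. Then, in probability,
\[
\bar\Pi_n\longrightarrow\N\big(0,\cov_{\tP_1}(\Phi)\big)\otimes\N\big(0,\cov_{\tP_2}(\Phi)\big),
\]
where $\cov_P(\Phi)$ is the covariance operator of $\Phi$ under $P$. In particular, $\tr\Sigma_n^{ii}\to V_i$, and $\corr_k(\tP_1,\tP_2\mid\F_n)\to0$ if $k$ is injective.
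\end{theorem}

The hypothesis holds if $\tP_0=\sum_lp_l\delta_{x_l}$ has \emph{any} law with infinitely many atoms and, given $\tP_0$, the $\tP_i$ are independent normalized completely random measures with intensity $\varrho(s)\,\dd s\,\tP_0(\dd x)$, where $\int\varrho=\infty$. Indeed, the $S_{i,l}$ are then conditionally independent, and an infinitely divisible law with an infinite, absolutely continuous L\'evy measure has a density (Sato, 1999, Theorem 27.7). The hypothesis is preserved by absolutely continuous changes of measure, so it also covers the hierarchical Pitman--Yor process
\begin{equation}\label{hpy}
\tP_1,\tP_2\mid\tP_0\stackrel{\text{i.i.d.}}{\sim}\mathrm{PY}(\sigma,\theta,\tP_0),\qquad\tP_0\sim\mathrm{PY}(\sigma_0,\theta_0,P_0).
\end{equation}
The speed of decoupling, however, is not universal.

\begin{theorem}\label{thm:hpy}
Consider \eqref{hpy} with $\sigma,\sigma_0\in(0,1)$, $\theta>-\sigma$, $\theta_0>-\sigma_0$ and $P_0$ atomless. Let $k$ be injective, let $\alpha=\sigma\sigma_0$, and let $K_{i,n}$ be the number of distinct values in group $i$. Then $(n^{-\alpha}K_{i,n})^{1/\alpha}$ converges in probability to some $t_i^*\in(0,\infty)$, and
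\[
n^{1-\alpha}\,\corr_k(\tP_1,\tP_2\mid\F_n)\longrightarrow\frac{\kappa\,\Xi(t_1^*,t_2^*)}{\sqrt{\lambda_1\lambda_2V_1V_2}}\in(0,\infty)\qquad\text{in probability}.
\]
Here $\kappa=P_0\|\Phi-P_0\Phi\|^2$, and $\Xi$ is the series \eqref{Xi}, which depends only on $\sigma$ and $\sigma_0$.
\end{theorem}

The correlation has the order of the number of distinct values divided by the sample size. Every rate $n^{-\gamma}$ with $0<\gamma<1$ occurs, whereas the hierarchical Dirichlet process gives $\mathcal O(n^{-1})$. The proof shows that the leading term comes from the rare species, each of which contributes an amount of order $n^{-2}$ to the covariance.

\section{Discussion}

A correlation is a partial summary of a prior, but in large samples it is a complete summary of the posterior dependence of two scalar functionals, provided that it converges. For general kernels the same role is played by the covariance operator. This supports the use of second-moment indices a posteriori, where they need only two future observations from each group.

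Three limitations should be kept in mind. Our statements concern data generated by the model, and sets of prior probability zero can be large in infinite dimensions (Freedman, 1963). For kernels of rank greater than one, Theorem~\ref{thm:kernel} requires the cross-covariance operator and not only its trace. Finally, Theorem~\ref{thm:copula} rests on compactness and gives no rate for the copula approximation.

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{example}{0}
\renewcommand{\thesection}{SM\arabic{section}}
\renewcommand{\theequation}{SM\arabic{equation}}
\renewcommand{\theexample}{SM\arabic{example}}
\begin{center}\Large Supplementary Material\end{center}

\section{Examples}

\emph{Details of Example~\ref{ex:three}.} A posteriori, $W,V_1,V_2$ are independent beta variables. Their variances, multiplied by $n$, tend to $W(1-W)/2$ and $V_i(1-V_i)/W$. Hence $n$ times the covariance of $WV_1$ and $WV_2$ tends to $V_1V_2W(1-W)/2$, and $n$ times the variance of $WV_i$ tends to $V_i^2W(1-W)/2+WV_i(1-V_i)$.

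\begin{example}[The exceptional set is needed]\label{ex:shamir}
Let $n_1=n_2=n$, and let $\theta_1,\theta_2$ be independent and uniform. An observation in group $i$ consists of a toss of a $\theta_i$-coin, which is the value of $\Phi_i$, and a label. Put $N_j=j!$ for $j\ge2$. The parameter also contains the following \emph{secrets}: conditionally independent variables $Z_{j,i}\sim\mathrm{Bin}(N_j,\theta_i)$, and the bits
\[
s_{j,a}=\one\{|Z_{j,1}-a_1|>|Z_{j,2}-a_2|\},\qquad1\le a_1,a_2<N_j .
\]

The labels implement the scheme of Shamir (1979). An element of a finite field is hidden with threshold $m$ by making it the constant term of a polynomial of degree less than $m$, whose other coefficients are independent and uniform. The values at $m$ distinct non-zero points determine the element, and fewer values are independent of it. Hide $Z_{j,i}$ with threshold $N_j+1$ and assign its polynomial to group $i$. Write $s_{j,a}$ as a sum of four field elements, any three of which are independent and uniform. Hide them with thresholds $a_i$ and $N_j-a_i$, and assign them to the heads and to the tails of group $i$ respectively. A label lists, for each polynomial assigned to the observation, a fresh uniform non-zero point and the value there. The labels lie in a countable product of finite sets, so this is a model of the form \eqref{model}.

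Choose the fields so large that the probabilities of a repetition among the first $N_j+1$ points are summable over all polynomials. Only finitely many polynomials then have such a repetition, and their secrets are eventually disclosed anyway. So a.s., for large $n$, the labels disclose exactly the $Z_{j,i}$ with $N_j<n$, and the $s_{j,a}$ for which each group has at least $a_i$ heads and $N_j-a_i$ tails.

If $n\notin\{N_j\}$, all disclosed bits are functions of disclosed $Z_{j,i}$. The posterior of $(\theta_1,\theta_2)$ is then a product of beta laws, and $\rho_n=0$. If $n=N_j$, exactly one more bit is disclosed, namely $s_{j,a}$ with $a$ equal to the observed numbers of heads. Since $\sum_{l<j}N_l=o(N_j)$, the normal approximations of the beta and binomial laws apply as follows. Let $g_1,g_1',g_2,g_2'$ be independent with $g_i,g_i'\sim\N(0,\theta_i(1-\theta_i))$. Then $\Pi_n$ is asymptotically the law of $(g_1,g_2)$ given the event $|g_1+g_1'|>|g_2+g_2'|$, or given its complement.

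Both laws are invariant under a change of sign of one coordinate, so $\rho_n\to0$ along the whole sequence. Neither is a product. Indeed, $\PP(|x+g_1'|>|y+g_2'|)$ tends to $1$ as $x\to\infty$ for every $y$, and to $0$ as $y\to\infty$ for every $x$. Hence neither this function nor one minus it factorizes.
\end{example}

\section{Proofs of the Statements}

After rescaling we assume $\|\Phi_i\|\le1$, except in the last proof. Given $\tP$, the coordinates of $G_{a,b}$ are normalized sums of bounded, centred, i.i.d.\ variables. We record four consequences. A \emph{test function} is a continuous function of at most exponential growth, and $\|\cdot\|_p$ is the $L^p$ norm.

\begin{itemize}
\item[(A)] If $\HH$ is finite-dimensional, Hoeffding's inequality gives $\E e^{c|G_{a,b}|^2}\le C$, with $c,C>0$ depending only on the dimension. So with probability at least $1-C/R$, the law $\Pi_{a,b}$ belongs to $\K_R=\{\pi:\int e^{c|z|^2}\dd\pi\le R\}$. This set is compact for $W_2$, and integrals of test functions are continuous on it.
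\item[(B)] For $n\le n'$, $\E\|G_n-G_{n'}\|^2\le2\sum_i(1-\sqrt{n_i/n_i'})$. So in finite dimension, $\phi(G_n)-\phi(G_{n'})\to0$ in $L^2$ for every test function $\phi$, whenever $n\to\infty$ and $n'/n\to1$.
\item[(C)] For any $\HH$, $\sup_n\E\|G_n\|^4<\infty$. If $\mathrm{pr}_p$ projects each coordinate on the first $p$ vectors of an orthonormal basis, then $\sup_n\E\|G_n-\mathrm{pr}_pG_n\|^2\to0$ as $p\to\infty$.
\item[(D)] We choose versions $\pi_n(\dd P\mid x)$ of the posterior that are symmetric within each group. By the Hewitt--Savage law, applied given $\tP$, any limit in probability of $\rho_n$ or $\Sigma_n$ is a.s.\ a function of $\tP$.
\end{itemize}

\subsection*{Proof of Proposition~\ref{prop:tilt}}

Let $n^\pm=n\pm\lceil n^{3/4}\rceil$, with group sizes $n_i^\pm$, and let $m_i=n_i-n_i^-\sim\lambda_in^{3/4}$. Write $\boldsymbol X$ for the sample that generates $\F_n$, and $\Sigma_n=s_n(\boldsymbol X)$, where $s_n(x)$ is computed from $\pi_n(\cdot\mid x)$.

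\emph{Step 1: choice of $\Sd$.} For a test function $\phi$, let
\[
D_n(\phi)=\big\|\E[\phi(G_{n^-})\mid\F_{n^+}]-\E[\phi(G_{n^-})\mid\F_{n^-}]\big\|_2 .
\]
Fix $\delta>0$. By (B) there is $\varepsilon>0$ such that, for large $N$, $\|\phi(G_{n^-})-\phi(G_N)\|_2\le\delta$ whenever $N\le n\le(1+\varepsilon)N$. The martingale $M_j=\E[\phi(G_N)\mid\F_j]$ has orthogonal increments, and each increment is counted $\mathcal O(N^{3/4})$ times in the sum below. Therefore
\[
\sum_{N\le n\le(1+\varepsilon)N}\|M_{n^+}-M_{n^-}\|_2^2=\mathcal O(N^{3/4}).
\]
Since $D_n(\phi)\le\delta+\|M_{n^+}-M_{n^-}\|_2$, the average of $D_n(\phi)$ over the block is at most $\delta+o(1)$. Hence $D_n(\phi)\to0$ in Ces\`aro mean.

Let $(\phi_j)$ be uniformly dense among the compactly supported continuous functions. The bounded sequence $\sum_j2^{-j}\min(1,D_n(\phi_j))$ tends to zero in Ces\`aro mean, so it tends to zero along a set $\Sd$ of density one. By (A) and truncation, $D_n(\phi)\to0$ along $\Sd$ for every test function.

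\emph{Step 2: a biased sample.} Fix $h=(h_1,h_2)$ and set
\[
w_i=1+\frac{\sqrt{n_i^-}}{m_i}\,\langle h_i,\Phi_i\rangle .
\]
Then $w_i\to1$ uniformly, and we take $n$ so large that $w_i\ge1/2$. In group $i$, keep the first $n_i^-$ observations. Go through the later ones in order, accepting each with probability $w_i(X_{i,j})/\sup w_i$, until $m_i$ have been accepted. The acceptances use independent uniform variables, which generate a $\sigma$-field $\mathcal U$. Call the resulting sample $\boldsymbol X'$. Its group sizes are $n_1,n_2$, and given $\tP$ its density with respect to the law of $\boldsymbol X$ is
\begin{equation}\label{dens}
\prod_{i=1}^2\ \prod_{n_i^-<j\le n_i}\frac{w_i(x_{i,j})}{\tP_iw_i}.
\end{equation}

\emph{Step 3: contiguity.} For events that are symmetric within groups, we may replace \eqref{dens} by its symmetrization $L_1L_2$. Here $L_i$ is the average of $\prod_{j\in I}w_i(x_{i,j})/\tP_iw_i$ over the subsets $I\subset\{1,\dots,n_i\}$ of size $m_i$. Let $\chi_i=\var_{\tP_i}(w_i)/(\tP_iw_i)^2\le4|h_i|^2n_i/m_i^2$, and let $I,I'$ be independent uniform subsets. A given set of $j$ indices lies in $I'$ with probability at most $(m_i/n_i)^j$. Hence
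\[
\E[L_i^2\mid\tP]=\E_{I,I'}(1+\chi_i)^{|I\cap I'|}\le\sum_j\binom{m_i}{j}\Big(\frac{\chi_im_i}{n_i}\Big)^j\le e^{4|h_i|^2}.
\]
By Cauchy--Schwarz, every symmetric event $B$ satisfies
\begin{equation}\label{contig}
\PP\big((\tP,\boldsymbol X')\in B\big)\le e^{2|h|^2}\,\PP\big((\tP,\boldsymbol X)\in B\big)^{1/2}.
\end{equation}

\emph{Step 4: the biased sample adds no information.} Let $B_n$ be the event that the sampling in Step 2 ends within the first $n_i^+$ observations of each group. Since $n_i^+-n_i^-\sim2m_i$ and the acceptance probabilities tend to one, $\PP(B_n)\to1$. Let $\xi=\phi(G_{n^-})$, and let $\eta$ be a function of $\boldsymbol X'$ with $|\eta|\le1$. Then $\eta\one_{B_n}$ is $\F_{n^+}\vee\mathcal U$-measurable, and $\mathcal U$ is independent of $\tP$ and the data. Therefore
\[
\big|\E\big[\eta\,(\xi-\E[\xi\mid\F_{n^-}])\big]\big|\le D_n(\phi)+\|\xi\|_2\,\PP(B_n^c)^{1/2}.
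\]
As $\F_{n^-}\subset\sigma(\boldsymbol X')$, the supremum over $\eta$ shows that $\E[\xi\mid\boldsymbol X']-\E[\xi\mid\F_{n^-}]\to0$ in $L^1$ along $\Sd$. Also, $\|\E[\xi\mid\F_n]-\E[\xi\mid\F_{n^-}]\|_2\le D_n(\phi)$. Together with (B), this gives
\begin{equation}\label{same}
\E[\phi(G_{n^-})\mid\boldsymbol X']-\int\phi\,\dd\Pi_n\to0\quad\text{in $L^1$ along }\Sd .
\end{equation}

\emph{Step 5: Bayes' formula.} By \eqref{dens}, the true conditional law of $\tP$ given $\boldsymbol X'$ is proportional to $\prod_i(P_iw_i)^{-m_i}\pi_n(\dd P\mid\boldsymbol X')$. So $\pi_n(\cdot\mid\boldsymbol X')$ is obtained from this true conditional law by reweighting with
\[
e_n=\prod_{i=1}^2\Big(\frac{\tP_iw_i}{\hat P_{i,n_i^-}w_i}\Big)^{m_i}=\prod_{i=1}^2\Big(1+\frac{\langle h_i,G_{n^-}^i\rangle}{m_i\,\hat P_{i,n_i^-}w_i}\Big)^{m_i},
\]
where $G^i_{n^-}$ is the $i$-th coordinate of $G_{n^-}$, and the denominators are functions of $\boldsymbol X'$. We have $0\le e_n\le e^{2|h||G_{n^-}|}$, and $e_n-e^{\langle h,G_{n^-}\rangle}\to0$ in probability. By (A) and \eqref{same}, for every polynomial $q$,
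\[
\E[q(G_{n^-})\,e_n\mid\boldsymbol X']-\int q(z)e^{\langle h,z\rangle}\Pi_n(\dd z)\to0\quad\text{in probability along }\Sd .
\]
For $q=1$, the integral is bounded away from zero in probability by (A). Taking $q$ of degree at most two and using $n_i^-/n_i\to1$, we obtain
\[
s_n(\boldsymbol X')-\nabla^2\psi_{\Pi_n}(h)\to0\quad\text{in probability along }\Sd.
\]
If $F(s_n(\boldsymbol X),\zeta)\to0$ in probability, then \eqref{contig} gives $F(s_n(\boldsymbol X'),\zeta)\to0$. The matrices $\nabla^2\psi_{\Pi_n}(h)$ are tight and $F$ is continuous, so the result follows. \qed

\medskip
We will use the proposition in the following form.
\begin{itemize}
\item[(E)] Let $\Delta(\pi,\zeta)\ge0$ be jointly continuous for $\pi$ in each $\K_R$. Suppose that $\Delta(\pi,\zeta)=0$ whenever $F(\nabla^2\psi_\pi(h),\zeta)=0$ for all $h$. If $F(\Sigma_n,\zeta)\to0$ in probability along $\Sd$, then so does $\Delta(\Pi_n,\zeta)$.
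\end{itemize}
Indeed, the set $\{(\pi,\zeta):\pi\in\K_R,\ |\zeta|\le R,\ \Delta\ge\varepsilon\}$ is compact. It is covered by the relatively open sets $\{|F(\nabla^2\psi_\pi(h),\zeta)|>1/j\}$, hence by finitely many of them. By the proposition, each of these contains $(\Pi_n,\zeta)$ with probability tending to zero. Now let $R\to\infty$.

\subsection*{Proof of Lemma~\ref{lem:rigid}}

Write $\psi=\psi_\pi$. If $r=0$, then $\psi_{xy}=0$, so $\psi(x,y)=\psi(x,0)+\psi(0,y)$ and $\pi$ is a product.

Let $0<|r|<1$. The Laplace transform $Z=e^\psi$ extends to an entire function on $\mathbb C^2$, with $|Z(x,y)|\le Ce^{(|x|^2+|y|^2)/(4c)}$. The second derivatives of $\log Z$ are holomorphic where $Z\ne0$, and by the identity theorem they satisfy
\begin{equation}\label{pde}
\psi_{xy}^2=r^2\,\psi_{xx}\psi_{yy}.
\end{equation}

The zero set of $Z$ is empty or an analytic curve with isolated singular points. Near a regular point, $Z=g^me^u$, where $m\ge1$, the functions $g,u$ are holomorphic, and $\dd g\ne0$. Multiply \eqref{pde} by $g^4$ and restrict to $g=0$. This gives $m^2(1-r^2)g_x^2g_y^2=0$ on the curve. So one of $g_x,g_y$ vanishes identically on it, and the curve is locally a line $x=x_0$ or $y=y_0$. We may then take $g=x-x_0$ or $g=y-y_0$, and in both cases $\psi_{xy}=u_{xy}$. Thus $\psi_{xy}$ extends holomorphically across the regular points. By Hartogs' theorem it also extends across the isolated singular points, so it is entire.

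Let $q(x,y)=\int_0^x\int_0^y\psi_{xy}$. Then $Z(x,y)=Z(x,0)Z(0,y)e^{q(x,y)}$ on $\RR^2$, hence on $\mathbb C^2$. For real $y$, the functions $Z(\cdot,y)$ and $Z(\cdot,0)$ have order at most two and the same zeros, with the same multiplicities. By Hadamard's factorization theorem, $q(\cdot,y)$ is a polynomial of degree at most two. Hence $\partial_x^3q=0$, and likewise $\partial_y^3q=0$, so $q$ is a polynomial.

On $\RR^2$, $\psi$ is bounded above by a quadratic function and, by Jensen's inequality, below by a linear one. So $q$ has total degree at most two. As it vanishes on both axes, $q=\gamma xy$ for a constant $\gamma$. Now \eqref{pde} reads $\psi_{xx}(x,0)\psi_{yy}(0,y)=\gamma^2/r^2$ for all real $x,y$. Both factors are positive, so both are constant. Thus $\psi$ is quadratic and $\pi$ is Gaussian. \qed

\subsection*{Proof of Theorem~\ref{thm:copula}}

By (D), $r$ is a function of $\tP$. Let $F(\Sigma,r)=\Sigma^{12}-r\sqrt{\Sigma^{11}\Sigma^{22}}$. Since $\Sigma_n$ is tight, $F(\Sigma_n,r)\to0$ in probability. Take
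\[
\Delta(\pi,r)=W_2\big(\pi,\mathcal C_r(\pi^1,\pi^2)\big)+|r|(1-r^2)\var(\pi^1)\var(\pi^2)\,W_2(\pi,\N_\pi).
\]
The map $(r,\nu_1,\nu_2)\mapsto\mathcal C_r(\nu_1,\nu_2)$ is continuous for $W_2$. To see this, write $Z_2=rZ_1+\sqrt{1-r^2}Z'$, and use that monotone maps are continuous a.e.\ and give optimal couplings on $\RR$. So $\Delta$ is continuous.

Suppose that $F(\nabla^2\psi_\pi(h),r)=0$ for all $h$. If a marginal of $\pi$ is a point mass, there is only one coupling and $\Delta=0$. Otherwise all tilts have correlation $r$. If $|r|=1$, then $\pi$ lies on a line whose slope has the sign of $r$, so $\Delta=0$. If $|r|<1$, Lemma~\ref{lem:rigid} gives $\Delta=0$. By (E), $\Delta(\Pi_n,r)\to0$ in probability along $\Sd$, which proves both claims. \qed

\subsection*{Proof of Corollary~\ref{cor:binary}}

Let $\theta_i=\tP_i(\{1\})$ and $B=\{\theta_i\in\{0,1\}\}$. On $B$ we have $G_n^i=0$, so by martingale convergence and (C),
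\[
\E[\one_B\Sigma_n^{ii}]\le\E\big[(\PP(B\mid\F_n)-\one_B)(G_n^i)^2\big]\to0 .
\]
Non-degeneracy therefore gives $0<\theta_i<1$ a.s.

Passing from $\F_n$ to $\F_{2n}$ reweights the conditional law of $G_n$ by the likelihood of the new observations. Divide this likelihood by its maximum, so that it is bounded by one. By Taylor's formula, it differs by $o_\PP(1)$, uniformly on compact sets, from
\[
\prod_{i=1}^2\exp\big(-d_i(z_i-\xi_{n,i})^2/2\big),\qquad d_i=\frac1{\theta_i(1-\theta_i)} .
\]
Here $\xi_{n,i}$ is $\sqrt{n_i}$ times the difference between the new and the old frequency, which is tight.

Work on the event $\{0<|r|<1\}$ and along $\Sd$. By Theorem~\ref{thm:copula}, $\Pi_n$ is asymptotically Gaussian, and its precision matrix $\Omega_n=\Sigma_n^{-1}$ is tight. Using (A) to control the tails, the reweighted law has covariance $(\Omega_n+\mathrm{diag}(d_1,d_2))^{-1}+o_\PP(1)$. A bivariate precision matrix $\Omega$ has correlation $-\Omega^{12}/\sqrt{\Omega^{11}\Omega^{22}}$, so
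\[
\rho_{2n}=\rho_n\prod_{i=1}^2\big(1+d_i/\Omega_n^{ii}\big)^{-1/2}+o_\PP(1).
\]
The product is bounded away from one in probability, while $\rho_n$ and $\rho_{2n}$ both tend to $r\neq0$. Hence the event is null. \qed

\subsection*{Proof of Theorem~\ref{thm:kernel}}

In Step 1 of Proposition~\ref{prop:tilt}, we may include countably many test functions for each $\mathrm{pr}_p$. Thus a single $\Sd$ serves all these projections. We use the inequalities
\begin{equation}\label{covW}
\begin{gathered}
\|\cov(\pi)-\cov(\pi')\|_{\rm tr}\le W_2(\pi,\pi')\big(\sqrt{\tr\cov(\pi)}+\sqrt{\tr\cov(\pi')}\big),\\
W_2^2\big(\N(0,A),\N(0,A')\big)\le\|A^{1/2}-A'^{1/2}\|_{\rm HS}^2\le\|A-A'\|_{\rm tr}.
\end{gathered}
\end{equation}
The first follows from Cauchy--Schwarz, and the last is the inequality of Powers and St{\o}rmer (1970).

\emph{(i)} The ``if'' part follows from \eqref{covW}. Conversely, apply (E) to a projection, with $F=\|\Sigma^{12}\|$ and $\Delta=W_2(\pi,\pi^1\otimes\pi^2)$. If the mixed block of $\nabla^2\psi_\pi$ vanishes everywhere, then $\pi$ is a product, so (E) applies. Removing the projection increases the distance by at most $2\,\E[\|G_n-\mathrm{pr}_pG_n\|^2\mid\F_n]^{1/2}$, which is uniformly small by (C).

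\emph{(ii)} If $\bar\Pi_n$ converges, so does $\Sigma_n$, by \eqref{covW}. Suppose that $\Sigma_n\to\Sigma$. By (D), $\Sigma$ is a function of $\tP$. Apply (E) to a projection, with $\zeta$ the projection of $\Sigma$, $F(A,\zeta)=\|A-\zeta\|$ and $\Delta=W_2(\pi,\N_\pi)$. A law with constant $\nabla^2\psi_\pi$ is Gaussian, so (E) applies. Removing the projection as before, we get $\bar\Pi_n\to\N(0,\Sigma)$ along $\Sd$.

For general $n$, let $n'$ be the first element of $\Sd$ not smaller than $n$, so that $n'/n\to1$. Put $\bar G_n=G_n-\E[G_n\mid\F_n]$. By orthogonality of martingale increments,
\[
\E\big\|\bar G_n^i-\sqrt{n_i/n_i'}\,\bar G_{n'}^i\big\|^2=\E\tr\Sigma_n^{ii}-\frac{n_i}{n_i'}\,\E\tr\Sigma_{n'}^{ii}\to0,
\]
because the traces converge in probability and are uniformly integrable by (C). So $\bar G_n-\bar G_{n'}\to0$ in $L^2$. By convexity of $W_2^2$,
\[
W_2^2\big(\mathcal L(\bar G_{n'}\mid\F_n),\N(0,\Sigma_n)\big)\le\E\big[W_2^2\big(\bar\Pi_{n'},\N(0,\Sigma_n)\big)\mid\F_n\big].
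\]
The integrand tends to zero in probability and is bounded by $2\tr\Sigma_{n'}+2\tr\Sigma_n$, so it tends to zero in $L^1$. Hence $\bar\Pi_n\to\N(0,\Sigma)$ along the whole sequence. \qed

\subsection*{Proof of Theorem~\ref{thm:budget}}

\emph{(i)} Let $M_b=\E[\tP_1\Phi_1\mid\F_{a,b}]$, and let $Y$ be the average of $\Phi_2(X_{2,j})$ over $b<j\le2b$. Since $\E[Y\mid\tP,\F_{a,b}]=\tP_2\Phi_2$,
\[
\Sigma_{a,b}^{12}=\sqrt{ab}\ \E\big[(M_{2b}-M_b)\otimes(Y-\hat P_{2,b}\Phi_2)\mid\F_{a,b}\big].
\]
We have $\E\|M_{2b}-M_b\|^2=R(a,b)-R(a,2b)$ and $\E\|Y-\hat P_{2,b}\Phi_2\|^2=2v_2/b$. Cauchy--Schwarz gives the first inequality. The function $R(a,\cdot)$ is non-increasing and is at most $v_1/a$, the risk of the empirical mean. The second inequality follows by telescoping.

\emph{(ii)} By (A) and the compactness of $\K_R$, there are a finite set $\mathcal T\subset\RR^2$ and a constant $C$, depending only on $\varepsilon$, such that
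\[
\E\,W_2(\Pi_{a,b},\Pi^1_{a,b}\otimes\Pi^2_{a,b})\le\frac\varepsilon2+C\sum_{(s,t)\in\mathcal T}\E\big|\cov(e^{\mathrm isG^1_{a,b}},e^{\mathrm itG^2_{a,b}}\mid\F_{a,b})\big|.
\]
The variable $G^1_{a,b}$ does not depend on $b$, so $M_b^s=\E[e^{\mathrm isG^1_{a,b}}\mid\F_{a,b}]$ is a martingale in $b$, bounded by one. For an integer $L\ge2$, the variable $G_{a,b}^2$ is within $L^{-1/2}$ in $L^2$ of $\sqrt b(\hat P_{2,Lb}-\hat P_{2,b})\Phi_2$, which is $\F_{a,Lb}$-measurable. So each summand is at most $2|t|L^{-1/2}+\|M^s_{Lb}-M^s_b\|_2$.

Choose $L$ large, depending only on $\varepsilon$. If the left-hand side exceeds $\varepsilon$, then $\sum_{\mathcal T}\|M^s_{Lb}-M^s_b\|_2^2>\delta$ for some $\delta=\delta(\varepsilon)>0$. This can hold for at most $|\mathcal T|/\delta$ disjoint intervals $[b,Lb)$. A greedy choice of such intervals covers all exceptional $b$, and each is covered by $\lceil\log_2L\rceil$ intervals $[b,2b)$. \qed

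\subsection*{Proof of Theorem~\ref{thm:hier}}

We start with a fact that is contained in Berti et al.\ (2009), and include a short proof. Let $W$ have a density $g$ on $(0,1)$, and let $\hat W_m$ be the frequency of heads in $m$ tosses of a $W$-coin. For $\gamma\in C^1[0,1]$ and a statistic $\eta$ with $|\eta|\le1$, integration by parts gives
\[
\int\gamma(w)\,\E_w[\eta\,(w-\hat W_m)]\,\dd w=\frac1m\int\big(w(1-w)\gamma(w)\big)'\,\E_w[\eta]\,\dd w.
\]
Approximating $g$ by $\gamma$ in $L^1$ shows that $\sqrt m(\E[W\mid\hat W_m]-\hat W_m)\to0$ in $L^1$. The fourth moments are bounded, so the convergence also holds in $L^2$.

Let $\mathcal H_m$ be generated by the locations, the weights $S_{2,l}$, the whole second sequence, and the first $m$ observations of group 1. Put $b_m=\E[\tP_1\Phi\mid\mathcal H_m]-\hat P_{1,m}\Phi$. Fix $l$, and condition on the locations and all weights other than $S_{1,l}$. Then $W=\tP_1(\{x_l\})$ has a density, and the data depend on $W$ only through the indicators of $X_{1,j}=x_l$. By the fact above and the tower property, the contribution of $x_l$ to $\sqrt m\,b_m$ tends to zero in $L^2$. The atoms with $l>L$ together contribute at most $(\E\tP_1(\{x_l:l>L\}))^{1/2}$ in $L^2$. Hence $\sqrt m\,\|b_m\|_2\to0$.

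The variables $D_{m+1}=\Phi(X_{1,m+1})-\E[\tP_1\Phi\mid\mathcal H_m]$ are martingale differences, and
\[
(\tP_1-\hat P_{1,n_1})\Phi=\sum_{m\ge n_1}\frac{D_{m+1}+b_m}{m+1}.
\]
The terms $b_m$ contribute $o(n^{-1/2})$ in $L^2$. By martingale convergence, $\E[D_{m+1}\otimes D_{m+1}\mid\mathcal H_m]\to\cov_{\tP_1}(\Phi)$ in $L^1$ for the trace norm. Therefore
\[
\E[G_n^1\mid\mathcal H_{n_1}]\to0\ \text{ in }L^2,\qquad\E[G_n^1\otimes G_n^1\mid\mathcal H_{n_1}]\to\cov_{\tP_1}(\Phi)\ \text{ in }L^1.
\]
Now $\F_n\subset\mathcal H_{n_1}$, the variable $G_n^2$ is $\mathcal H_{n_1}$-measurable, and $\tP_1$ is a function of the infinite sequence. It follows that $\Sigma_n^{12}\to0$ and $\Sigma_n^{11}\to\cov_{\tP_1}(\Phi)$. The second group is symmetric, and Theorem~\ref{thm:kernel}(ii) gives the limit. If $k$ is injective, $V_i>0$ because $\tP_i$ is not a point mass. \qed

\subsection*{Proof of Theorem~\ref{thm:hpy}}

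Replacing $\Phi$ by $\Phi-P_0\Phi$ changes no covariance, so we assume $P_0\Phi=0$. Then $\kappa=P_0\|\Phi\|^2$, and $\kappa>0$ by injectivity. For $\HH$-valued variables, $\cov$ now denotes the trace of the cross-covariance. By Theorem~\ref{thm:hier}, it suffices to prove that $0<\Xi(t^*)<\infty$ and
\begin{equation}\label{goal}
n^{-\alpha}n_1n_2\,\cov(\tP_1\Phi,\tP_2\Phi\mid\F_n)\to\kappa\,\Xi(t^*)\quad\text{in probability}.
\end{equation}

\emph{Step 1: a reference law.} Under a law $\PP^0$, let $(J_l,x_l)$ be a Poisson process with intensity $\sigma_0\Gamma(1-\sigma_0)^{-1}J^{-1-\sigma_0}\dd J\,P_0(\dd x)$. Attach independent marks $M_{1,l},M_{2,l}$ with Laplace transform $e^{-u^\sigma}$. By Kanter (1975), we may take $M_{i,l}=A_{i,l}\,\xi_{i,l}^{-\omega}$, where $\omega=(1-\sigma)/\sigma$, the variable $\xi_{i,l}$ is standard exponential, and $A_{i,l}>0$ is independent of it. Let $\nu$ be the intensity of $(J,A_1,A_2,\xi_1,\xi_2)$. Put
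\[
S_{0,l}=J_l,\qquad S_{i,l}=J_l^{1/\sigma}M_{i,l}\ \ (i=1,2),\qquad T_i=\sum_lS_{i,l},\qquad\tP_i=\sum_l\frac{S_{i,l}}{T_i}\delta_{x_l}.
\]

The process $\mathrm{PY}(\sigma,\theta,\cdot)$ is a normalized $\sigma$-stable random measure whose law is tilted by the power $-\theta$ of the total mass (Pitman and Yor, 1997). So \eqref{hpy} is obtained under the law $\PP$ whose density with respect to $\PP^0$ is
\[
D\propto T_0^{-\theta_0}\prod_{i=1}^2(T_iT_0^{-1/\sigma})^{-\theta}=\prod_{i=0}^2T_i^{-\gamma_i},\qquad\gamma_0=\theta_0-2\theta/\sigma,\quad\gamma_1=\gamma_2=\theta.
\]
Under $\PP^0$, the variables $T_0$ and $T_iT_0^{-1/\sigma}$ are independent and stable, so $D\in L^p(\PP^0)$ for some $p>1$. Convergence in probability therefore passes from $\PP^0$ to $\PP$. By H\"older's inequality, a sequence bounded in every $L^q(\PP^0)$ is bounded in $L^2(\PP)$. Each $T_i$ is stable under $\PP^0$ and has all negative moments.

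\emph{Step 2: the constant.} For $t\in(0,\infty)^2$, let $\nu_t$ be the image of $\nu$ under $y=(t_1S_1,t_2S_2)$. Then $\nu_{nt}=n^\alpha\nu_t$. In the coordinates $y=(sw,s(1-w))$, we have $\nu_t=s^{-1-\alpha}\dd s\,\Lambda_t(\dd w)$, with
\[
\Lambda_t(\dd w)=\frac{\alpha}{\Gamma(1-\sigma_0)}\,\E^0\Big[(t_1M_1+t_2M_2)^\alpha;\ \frac{t_1M_1}{t_1M_1+t_2M_2}\in\dd w\Big].
\]
This measure is finite because $\alpha<\sigma$. For $\ba=(a_1,a_2)\in\mathbb N_0^2$ with $m=|\ba|=a_1+a_2\ge1$, let $q_\ba(t)$ be the total mass of
\[
\prod_{i=1}^2\frac{y_i^{a_i}e^{-y_i}}{a_i!}\ \nu_t(\dd y).
\]
Under the normalization of this measure, let $\beta_{i,\ba}(t)$ be the mean of $y_i-a_i$, and let $c_\ba(t)$ be the covariance of $y_1$ and $y_2$. These functions are continuous in $t$. Under the same law, $s\sim\mathrm{Gamma}(m-\alpha)$ is independent of $w$. Hence $|\beta_{i,\ba}|\le m$ and
\[
c_\ba=(m-\alpha)\,\E[w(1-w)]-(m-\alpha)^2\,\var(w).
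\]

Define
\[
\Xi_L(t)=\int y_1y_2e^{-y_1-y_2}\,\nu_t(\dd y)+\sum_{1\le|\ba|\le L}q_\ba(t)c_\ba(t).
\]
Let $u_t=\int w(1-w)\Lambda_t(\dd w)>0$, and let $R_m(t)=\inf_g\int\E_w(g(N)-w)^2\Lambda_t(\dd w)$, where $N\sim\mathrm{Bin}(m,w)$. Summing over $|\ba|=m$ shows that $\Xi_L$ is the $L$-th partial sum of
\begin{equation}\label{Xi}
\Xi(t)=\Gamma(2-\alpha)\,u_t+\sum_{m\ge1}\frac{\Gamma(m+1-\alpha)}{m!}\big[u_t-(m-\alpha)R_m(t)\big].
\end{equation}
The choice $g(N)=N/m$ gives $R_m\le u_t/m$. So every term is positive, and $\Xi>0$. Finiteness at $t^*$ will follow from Step 5.

\emph{Step 3: counting species.} Let $N_l=(N_{1,l},N_{2,l})$ be the counts of $x_l$ in the two samples. Set $t_i^*=\lambda_i/T_i$ and
\[
\zeta_l=1+\omega^{-2}\sum_{i=1}^2(\xi_{i,l}-1)^2,\qquad B_{n,L}=n^{-\alpha}\sum_l\zeta_l\,\one\{|N_l|>L\}.
\]
We claim that, in probability,
\begin{equation}\label{lln}
n^{-\alpha}K_{i,n}\to(t_i^*)^\alpha,\qquad n^{-\alpha}\sum_l\|\Phi(x_l)\|^2\one\{N_l=\ba\}\to\kappa\,q_\ba(t^*),
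\end{equation}
and that
\begin{equation}\label{tail}
\sup_n\E B_{n,0}^2<\infty,\qquad\varepsilon_L:=\limsup_n\E B_{n,L}\to0\ \text{ as }L\to\infty .
\end{equation}

We use the standard Poisson embedding for occupancy counts (Gnedin, Hansen and Pitman, 2007). Let group $i$ hit $x_l$ at rate $S_{i,l}$, and stop at the time $\tau_i$ of its $n_i$-th hit. Then $\tau_iT_i\sim\mathrm{Gamma}(n_i)$. So $\tau_i/n\to t_i^*$, and $\tau_i/n$ is bounded in every $L^q(\PP^0)$.

Let $I\subset\mathbb N_0^2\setminus\{0\}$ be an increasing set, and let $g_l$ be one of $1$, $\|\Phi(x_l)\|^2$, $\zeta_l$. Sum $g_l$ over the atoms whose counts at the deterministic times $(nt_1,nt_2)$ lie in $I$. Under $\PP^0$ this sum is compound Poisson, and each of its cumulants is $n^\alpha$ times a continuous function of $t$. These functions are finite because
\[
\int\zeta^j(1-e^{-t_1S_1-t_2S_2})\,\dd\nu=\E^0[\zeta^j(t_1M_1+t_2M_2)^\alpha]<\infty .
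\]
By Chebyshev's inequality, the sum divided by $n^\alpha$ converges to its mean. By monotonicity in $t$, the convergence is locally uniform, so we may evaluate at $t=\tau/n$.

Taking differences of increasing sets proves \eqref{lln}; for the first limit, note that $\int(1-e^{-tS_i})\dd\nu=t^\alpha$. It also shows that $B_{n,L}$ converges in probability to a limit that decreases to zero as $L\to\infty$. Splitting according to $j-1\le\max_i\tau_i/n<j$ and using Cauchy--Schwarz,
\[
\|B_{n,0}\|_{L^q(\PP^0)}\le C_q\sum_{j\ge1}j^\alpha\,\PP^0\big(\max_i\tau_i/n\ge j-1\big)^{1/(2q)},
\]
which is bounded in $n$. This proves \eqref{tail}.

\emph{Step 4: augmentation.} Fix an integer $n_0\ge1$ with $n_0+\gamma_0>0$. Draw an auxiliary sample of size $n_0$ from $\tP_0$, with counts $N_{0,l}$. Following James, Lijoi and Pr\"unster (2009), let $U_i=\Gamma_i/T_i$ for $i=0,1,2$, where the $\Gamma_i\sim\mathrm{Gamma}(n_i+\gamma_i)$ are independent of each other and of everything else. Let $\G_n$ be generated by the three samples and the $U_i$, and let $O$ be the set of atoms seen in at least one sample.

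In the joint density all powers of the $T_i$ cancel, and the dependence on the weights reduces to $\prod_l\prod_{i=0}^2S_{i,l}^{N_{i,l}}e^{-U_iS_{i,l}}$. By the Mecke formula, the conditional law given $\G_n$ is as follows. The atoms in $O$ have independent marks, with laws proportional to $\prod_{i=0}^2S_i^{N_{i,l}}e^{-U_iS_i}\dd\nu$. The other atoms form an independent Poisson process with intensity $e^{-\sum_iU_iS_i}\dd\nu\,\dd P_0$.

For $i=1,2$, put $Y_{i,l}=U_iS_{i,l}$ and $Z_i=\sum_lY_{i,l}\Phi(x_l)=\Gamma_i\tP_i\Phi$. Then
\begin{equation}\label{ZZ}
(n_1+\theta)(n_2+\theta)\cov(\tP_1\Phi,\tP_2\Phi\mid\F_n)=\cov(Z_1,Z_2\mid\F_n).
\end{equation}
For $l\in O$, let $\beta_{i,l}=\E[Y_{i,l}\mid\G_n]-N_{i,l}$ and $c_l=\cov(Y_{1,l},Y_{2,l}\mid\G_n)$. Since $P_0\Phi=0$,
\begin{align}
\E[Z_i\mid\G_n]&=\sum_{l\in O}(N_{i,l}+\beta_{i,l})\Phi(x_l),\label{mean}\\
\cov(Z_1,Z_2\mid\G_n)&=\sum_{l\in O}c_l\|\Phi(x_l)\|^2+\kappa\int U_1S_1U_2S_2\,e^{-\sum_iU_iS_i}\,\dd\nu.\label{cv}
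\end{align}

Condition further on $(J_l,A_{1,l},A_{2,l})$. Then $\xi_{1,l}$ and $\xi_{2,l}$ are independent. The variable $s=\log\xi_{i,l}$ has density proportional to $e^{s-e^s}Y^Ne^{-Y}$, where $N=N_{i,l}$ and $Y=Y_{i,l}$ is a constant multiple of $e^{-\omega s}$. The derivative of this density integrates to zero, so $Y_{i,l}-N_{i,l}$ and $(\xi_{i,l}-1)/\omega$ have the same conditional mean. By Jensen's inequality and the law of total covariance,
\begin{equation}\label{dom}
\beta_{i,l}^2\le\E[\zeta_l\mid\G_n],\qquad|c_l|\le\E[\zeta_l\mid\G_n].
\end{equation}
The at most $n_0$ atoms with $N_{0,l}>0$ will be negligible. Indeed, the sum of their $\zeta_l$ has all moments under $\PP^0$, and its law does not depend on $n$.

For the other atoms, $\beta_{i,l}$ and $c_l$ depend on $l$ only through $N_l$. Substitute $n^{-\sigma}J$ for $J$ in their conditional law. This replaces $U_i$ by $U_i/n\to t_i^*$ for $i=1,2$, and $U_0$ by $U_0n^{-\sigma}\to0$. By dominated convergence, for the atoms with $N_l=\ba$ and $N_{0,l}=0$,
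\begin{equation}\label{loc}
\beta_{i,l}\to\beta_{i,\ba}(t^*),\qquad c_l\to c_\ba(t^*)\qquad\text{in probability}.
\end{equation}
Likewise, $n^{-\alpha}$ times the integral in \eqref{cv} converges to the integral in $\Xi_L(t^*)$. It is at most $C((U_1+U_2)/n)^\alpha$, which is bounded in $L^2(\PP)$.

\emph{Step 5: conclusion.} Divide \eqref{cv} by $n^\alpha$, and keep the integral and the atoms with $N_{0,l}=0$ and $|N_l|\le L$. By \eqref{lln} and \eqref{loc}, this part converges in probability to $\kappa\Xi_L(t^*)$. By \eqref{dom} and \eqref{tail} it is bounded in $L^2$, so it converges in $L^1$. The rest has $L^1$ norm at most $C\varepsilon_L+o(1)$. Hence $\Xi_L(t^*)$ is Cauchy in $L^1$, the limit $\Xi(t^*)$ is finite a.s., and
\[
n^{-\alpha}\cov(Z_1,Z_2\mid\G_n)\to\kappa\,\Xi(t^*)\quad\text{in }L^1.
\]
By \eqref{lln}, $t^*$ is a function of the two infinite sequences. So the conditional expectation of the left-hand side given $\F_n$ has the same limit.

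By \eqref{ZZ} and the law of total covariance, it remains to show that
\begin{equation}\label{last}
\cov\big(\E[Z_1\mid\G_n],\E[Z_2\mid\G_n]\mid\F_n\big)=o(n^\alpha)\quad\text{in }L^1.
\end{equation}
Let $\hat t_i=(n^{-\alpha}K_{i,n})^{1/\alpha}$. Put $\hat\beta_{i,l}=\beta_{i,N_l}(\hat t)$ if $1\le|N_l|\le L$, and $\hat\beta_{i,l}=0$ otherwise. The vector $\sum_l(N_{i,l}+\hat\beta_{i,l})\Phi(x_l)$ is $\F_n$-measurable. So by \eqref{mean}, the expected conditional variance of $\E[Z_i\mid\G_n]$ given $\F_n$ is at most
\[
\E\Big\|\sum_{l\in O}(\beta_{i,l}-\hat\beta_{i,l})\Phi(x_l)\Big\|^2=\kappa\,\E\sum_{l\in O}(\beta_{i,l}-\hat\beta_{i,l})^2 .
\]
The equality holds because the coefficients depend only on the counts and the $U_i$, while the $\Phi(x_l)$ are centred, i.i.d.\ and independent of these.

The atoms with $|N_l|\le L$ contribute $o(n^\alpha)$. This follows from \eqref{lln} and \eqref{loc}, with uniform integrability given by \eqref{dom}, \eqref{tail} and $|\hat\beta_{i,l}|\le L$. The others contribute at most $\kappa n^\alpha(\varepsilon_L+o(1))$. Letting $L\to\infty$ and applying Cauchy--Schwarz proves \eqref{last}, and hence \eqref{goal}. \qed

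\end{document}
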